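\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{problem*}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\AS}{\textsc{Active-Set}}

\begin{document}

\title{Double obstacle problems, H-matrices,\\ and the primal-dual active set method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{primal-dual active set method} solves a one-sided obstacle problem
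with an M-matrix from any initial guess. With two obstacles its iterates are no
longer monotone, and its global convergence for M-matrices has remained open.
We prove that the unmodified method needs at most $m+1$ linear solves, where
$m\le2n$ is the number of finite bounds on the $n$ unknowns. This holds for
every \emph{H-matrix} with positive diagonal and every initial guess, provided
that the parameter $c$ of the method is at least the largest diagonal entry. The
count $2n+1$ is attained by symmetric tridiagonal M-matrices, and for the
discrete Laplacian we find the exact range of $c$ in which the method cannot
cycle. The proof shows that every step taken before the solution is reached
changes some bound for the last time. It also applies to (i) nonlinear maximum
norm contractions, (ii) inexact linear solves, and (iii) cyclic and random pivot
rules.
\end{abstract}

\smallskip\noindent\textbf{AMS subject classifications.} 65K15, 90C33, 49M15, 91A15

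\section{Introduction}

Discretizations of elasto-plastic torsion, of phase field models with an
obstacle potential, and of two-player stopping games all lead to the following
\emph{double obstacle problem}, also called a box-constrained linear
complementarity problem:

\begin{problem*}
Let $A=(a_{ij})\in\R^{n\times n}$, $b\in\R^n$, and
$-\infty\le\ell_i<u_i\le\infty$ for $1\le i\le n$. Find $x\in\R^n$ with
$\ell\le x\le u$ such that the multiplier $\lambda\coloneqq b-Ax$ satisfies
\begin{equation}\label{eq:problem}
\lambda_i\le0\ \text{ whenever }x_i<u_i
\qquad\text{and}\qquad
\lambda_i\ge0\ \text{ whenever }x_i>\ell_i .
\end{equation}
\end{problem*}

A standard solver is the \emph{primal-dual active set} (PDAS) method
\cite{hoppe,bik,hik}. Given disjoint index sets $L^k$ and $U^k$, it computes
$x^k$ and $\lambda^k=b-Ax^k$ from the linear system
\[
x^k_i=\ell_i\ \text{ on }L^k,\qquad x^k_i=u_i\ \text{ on }U^k,\qquad
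\lambda^k_i=0\ \text{ elsewhere}.
\]
It then sets
\begin{equation}\label{eq:rule}
L^{k+1}\coloneqq\{i:\lambda^k_i+c_i(x^k_i-\ell_i)<0\},\qquad
U^{k+1}\coloneqq\{i:\lambda^k_i+c_i(x^k_i-u_i)>0\},
\end{equation}
where the $c_i>0$ are parameters, usually all equal to one number $c$. No line
search is performed. The method is a semismooth Newton iteration \cite{hik}. For
a stopping game, it is the policy iteration in which both players revise their
stopping sets at the same time.

The case of one obstacle and an M-matrix is well understood. The iterates are
monotone \cite{hik}, and the number of linear solves is linear in $n$
\cite{bmz,rw}. Convergence extends to hidden Z-matrices with positive principal
minors \cite{aganagic}. These include the H-matrices with positive diagonal
\cite{panghidden}, for which we know of no earlier polynomial bound on the
number of iterations. For general P-matrices the method can cycle \cite{bgg}.

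A second obstacle destroys monotonicity, since releasing an upper bound and
releasing a lower bound move the iterate in opposite directions. The global
results available in this case rest on the decay of a merit function and require
quantitative smallness or dominance conditions \cite{hintermuller,ik}. They do
not cover all M-matrices. In \cite[\S5.5]{hungerlander} it is explained why the
one-sided proof of \cite{kr} does not carry over, and the convergence theory of
\cite{bgss} for Allen--Cahn variational inequalities is local. The recent work
\cite[Appendix B]{aap} points out that the iterates now depend on $c$, and
advises against choices that let an index pass directly from one obstacle to the
other.

The usual response has been to change the algorithm. One can add a safeguard
\cite{jp,chr,hr}, or otherwise modify the bilateral update \cite{kkt}. One can
also nest two one-sided iterations \cite[\S5]{bmz}, \cite{le}, at the price of a
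quadratic bound on the number of linear solves. Pivoting algorithms of a
different kind solve the M-matrix problem in polynomial time \cite{pangleast}.
To our knowledge, however, the following question has been open since the
one-sided theorem of \cite{hik}: \emph{does the unmodified method converge from
every initial guess when $A$ is an M-matrix and both bounds are present?}

We answer this question, with an optimal bound on the number of iterations. Let
$m\le2n$ denote the number of finite entries of $\ell$ and $u$. The results are
as follows:
\begin{itemize}
\item If $A$ is an H-matrix with positive diagonal (for instance, a nonsingular
M-matrix) and $c_i\ge a_{ii}$ for all $i$, then $x^{m+1}$ is the solution,
whatever the data and the initial sets (Theorem~\ref{thm:main}). Neither
symmetry nor nondegeneracy is needed, and direct passages between the obstacles
do no harm.
\item For every $n$ there are symmetric tridiagonal M-matrices on which all
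$2n+1$ solves are needed (Theorem~\ref{thm:sharp}).
\item Some restriction on $c$ is necessary. For the finite difference Laplacian,
cycling is impossible if and only if $c$ exceeds half of the largest eigenvalue
(Theorem~\ref{thm:cycle} and \S\ref{sec:laplace}).
\item The bound $m+1$ holds for any nonlinear maximum norm contraction in place
of the affine problem, independently of the contraction factor
(Theorem~\ref{thm:rounds}). Errors in the subproblems do not accumulate
(Theorem~\ref{thm:inexact}).
\item Pivoting on one violated index chosen at random takes at most
$mn(1+\ln n)$ steps in expectation (Corollary~\ref{cor:random}).
\end{itemize}

The proof uses no merit function. We look at all the iterates from step $k$
onward and compare their range, component by component, with the range of the
quantities tested in \eqref{eq:rule}. A bound that changes status again after
step $k$ lies between two tested values, so it cannot enlarge the range. A
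contraction property then forces the iterates to be constant, unless some bound
changes at step $k$ and never again.

The closest arguments that we know concern the absolute value equation
$z-S|z|=d$. Radons and Rump \cite{rr} prove that Newton's method ends within
$n+1$ steps if, for example, $\|S\|_\infty<1/2$. They do so by exhibiting, at
each step, a sign that stays fixed thereafter. Chen and Xia \cite{cx} derive
bounds for cyclic and randomized rules from the same sign certificates. The
strategy of fixing one decision per step is thus not new. The difference here is
that the decision is never identified, so no certificate is needed, and the
argument reaches the whole class of H-matrices. The spectral condition
\ref{H2} below is familiar from the work of Chazan and Miranker on chaotic
relaxation \cite{cm}.

The paper is arranged as follows. In \S\ref{sec:method} we state the method for
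a general fixed point problem, and in \S\ref{sec:last} we prove the
combinatorial lemma behind all of the upper bounds. The fixed point problem is
treated in \S\ref{sec:fixed}. In \S\ref{sec:obstacle} we return to
\eqref{eq:problem} and show that the results are sharp. Examples are collected
in \S\ref{sec:examples}.

\section{The active set method}\label{sec:method}

Inequalities and absolute values of vectors and matrices are taken entry by
entry. Let $\Pi$ be the projection onto the box, so that
$[\Pi(y)]_i\coloneqq\min(u_i,\max(\ell_i,y_i))$. Given $T\colon\R^n\to\R^n$, we
consider the problem
\begin{equation}\label{eq:fixed}
\text{find }x\in\R^n\text{ such that }x=\Pi(T(x)).
\end{equation}
Problem \eqref{eq:problem} is the special case
\begin{equation}\label{eq:affine}
T(x)\coloneqq x+C^{-1}(b-Ax),\qquad C\coloneqq\diag(c_1,\dots,c_n).
\end{equation}

\begin{defn}[Policy]\label{def:policy}
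A policy is a vector $s\in\{-1,0,1\}^n$ such that $s_i\ne-1$ if
$\ell_i=-\infty$ and $s_i\ne1$ if $u_i=\infty$. We write
\[
[\Pi^s(y)]_i\coloneqq
\begin{cases}
\ell_i&\text{if }s_i=-1,\\
y_i&\text{if }s_i=0,\\
u_i&\text{if }s_i=1,
\end{cases}
\]
and call the index $i$ free if $s_i=0$. We say that $s_i$ agrees with $y_i$ if
$[\Pi^s(y)]_i=[\Pi(y)]_i$.
\end{defn}

Thus $-1$ agrees with $y_i$ when $y_i\le\ell_i$, $0$ agrees with $y_i$ when
$\ell_i\le y_i\le u_i$, and $1$ agrees with $y_i$ when $y_i\ge u_i$. The method
reads:

\medskip
\noindent\AS$(T,\ell,u,s^1)$\\[2pt]
\begin{tabular}{@{}rl}
1&\textbf{for} $k=1,2,\dots$\\
2&\qquad Solve $x^k=\Pi^{s^k}(T(x^k))$ for $x^k$\\
3&\qquad $y^k\coloneqq T(x^k)$\\
4&\qquad Choose a policy $s^{k+1}$ such that $s^{k+1}_i$ agrees with $y^k_i$ for all $i$
\end{tabular}
\medskip

For the map \eqref{eq:affine}, line 2 is the linear system of the PDAS method.
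Since $\lambda^k_i+c_i(x^k_i-u_i)=c_i(y^k_i-u_i)$, and likewise for $\ell_i$,
rule \eqref{eq:rule} is line 4 with ties resolved in favor of $0$. We allow ties
to be resolved arbitrarily. An implementation stops as soon as $x^k=\Pi(y^k)$,
but it is convenient to let the loop continue.

Our hypothesis on $T$ is the following:
\begin{enumerate}[label=(H\arabic*),ref=(H\arabic*)]
\item\label{H1} There are a vector $v>0$ and a number $0\le\gamma<1$ such that
$\|T(x)-T(x')\|\le\gamma\|x-x'\|$ for all $x,x'\in\R^n$, where
$\|x\|\coloneqq\max_i|x_i|/v_i$.
\end{enumerate}

\begin{prop}\label{prop:basic}
Suppose \ref{H1}. Problem \eqref{eq:fixed} has a unique solution $x^\star$, and
the equation in line 2 has a unique solution for every policy. If
$x^k=x^\star$, then $x^{k+1}=x^\star$.
\end{prop}

\begin{proof}
The maps $\Pi$ and $\Pi^s$ are nonexpansive in $\|\cdot\|$, so Banach's theorem
applies to $\Pi\circ T$ and $\Pi^s\circ T$. If $x^k=x^\star$, then
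$\Pi^{s^{k+1}}(T(x^\star))=\Pi(T(x^\star))=x^\star$ by line 4. Hence $x^\star$
solves the next equation in line 2.
\end{proof}

\section{Last changes}\label{sec:last}

The map $T$ plays no role in this section. We consider finite sequences of
policies that obey line 4 in a weak sense.

\begin{defn}[Trace]\label{def:trace}
Let $(s^k,y^k)_{k=1}^N$ be a sequence of policies and vectors. For $1\le k<N$,
step $k$ is the passage from time $k$ to time $k+1$. The index $i$ is served at
step $k$ if $s^{k+1}_i$ agrees with $y^k_i$. The sequence is a trace if
$s^{k+1}_i=s^k_i$ whenever $i$ is not served at step $k$. The iterates of a
trace are $x^k\coloneqq\Pi^{s^k}(y^k)$. A round is a set $\{p,\dots,q\}$ of
consecutive steps during which every index is served at least once.
\end{defn}

The first $N$ iterations of \AS{} form a trace in which each single step is a
round.

By a \emph{bound} we mean one of the $m$ constraints $x_i\ge\ell_i$ and
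$x_i\le u_i$ whose value $\ell_i$ or $u_i$ is finite. The lower bound of index
$i$ is \emph{active} at time $k$ if $s^k_i=-1$, and the upper bound is active if
$s^k_i=1$. A bound \emph{changes} at step $k$ if it is active at exactly one of
the times $k$ and $k+1$.

\begin{defn}[Decisive step]
A step of a trace is decisive if some bound changes at that step and at no later
step of the trace.
\end{defn}

Each bound has at most one last change. Consequently,
\begin{equation}\label{eq:count}
\text{a trace has at most $m$ decisive steps.}
\end{equation}

For a sequence $(z^k)_{k=1}^N$ in $\R^n$ and $1\le p\le N$, let $\osc_pz$ be the
vector with components
\[
[\osc_pz]_i\coloneqq\max_{p\le j\le N}z^j_i-\min_{p\le j\le N}z^j_i .
\]
Interchanging two maxima shows that, for the norm in \ref{H1},
\begin{equation}\label{eq:diam}
\|\osc_pz\|=\max_{p\le j,j'\le N}\|z^j-z^{j'}\| .
\end{equation}

\begin{lem}[Last change lemma]\label{lem:last}
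Let $\{p,\dots,q\}$ be a round of a trace. Then:
\begin{enumerate}[label=(\roman*)]
\item $\osc_{q+1}x\le\osc_py$;
\item if the round contains no decisive step, then $\osc_px\le\osc_py$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $i$, and let $Y$ be the smallest interval containing $y^p_i,\dots,y^N_i$. We
first show that
\begin{equation}\label{eq:claim}
\text{if a bound of index $i$ changes at a step $j>q$, then its value lies in $Y$.}
\end{equation}
Consider the upper bound; the lower bound is symmetric. Since
$s^{j+1}_i\ne s^j_i$, the index $i$ is served at step $j$. Let $j'$ be the last
step before $j$ at which $i$ is served. It exists and satisfies $j'\ge p$,
because $i$ is served during the round. Then $s^j_i=s^{j'+1}_i$ agrees with
$y^{j'}_i$, and $s^{j+1}_i$ agrees with $y^j_i$. Exactly one of $s^j_i$ and
$s^{j+1}_i$ equals $1$. Hence one of the numbers $y^{j'}_i$ and $y^j_i$ is at
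least $u_i$, and the other is at most $u_i$. This proves \eqref{eq:claim}.

Let $r\coloneqq q+1$ in case (i) and $r\coloneqq p$ in case (ii). If $x^k_i$ is
the same for all $k\ge r$, then $[\osc_rx]_i=0$ and there is nothing to prove.
Otherwise, we show that $x^k_i\in Y$ for every $k\ge r$, which gives the desired
inequality in component $i$.

If $i$ is free at time $k$, then $x^k_i=y^k_i\in Y$. If not, $x^k_i$ is the
value of a bound that is active at time $k$. This bound is not active at all of
the times $r,\dots,N$, since otherwise $x^r_i=\dots=x^N_i$. Its last change
therefore occurs at a step $j\ge r$. In case (i) this means $j>q$. In case (ii),
step $j$ is decisive and so lies outside the round, which again gives $j>q$. By
\eqref{eq:claim}, $x^k_i\in Y$.
\end{proof}

\section{The fixed point problem \eqref{eq:fixed}}\label{sec:fixed}

\subsection{Finite termination}

We prove termination for a slightly more general algorithm. By \AS{} \emph{with
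partial updates} we mean that line 4 is applied to some of the indices only,
while $s^{k+1}_i\coloneqq s^k_i$ for the others. Its iterations also form a
trace.

\begin{thm}\label{thm:rounds}
Suppose \ref{H1}. If the first $K$ steps of \AS{} with partial updates can be
divided into $m$ rounds, then $x^{K+1}=x^\star$. In particular, \AS{} itself
satisfies $x^k=x^\star$ for all $k\ge m+1$ and every initial policy.
\end{thm}

\begin{proof}
Follow the first $K$ steps by one step at which every index is served. The
resulting trace has length $N=K+2$ and consists of $m+1$ disjoint rounds. By
\eqref{eq:count}, one of them, say $\{p,\dots,q\}$, contains no decisive step.
Note that $p\le K+1$. Since $y^j=T(x^j)$, Lemma~\ref{lem:last}\,(ii),
\eqref{eq:diam}, and \ref{H1} give
\[
\|\osc_px\|\le\|\osc_py\|\le\gamma\|\osc_px\| .
\]
Hence $\osc_px=0$. That is, there is a vector $\bar x$ such that $x^j=\bar x$
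and $y^j=T(\bar x)$ for $p\le j\le N$. Each index $i$ is served at some step $j$
of the round, and so
\[
\bar x_i=x^{j+1}_i=\bigl[\Pi^{s^{j+1}}(y^{j+1})\bigr]_i
=\bigl[\Pi^{s^{j+1}}(y^{j})\bigr]_i=\bigl[\Pi(y^j)\bigr]_i
=\bigl[\Pi(T(\bar x))\bigr]_i .
\]
Therefore $x^{K+1}=\bar x=x^\star$. The last assertion follows by taking $K=m$
and using Proposition~\ref{prop:basic}.
\end{proof}

The bound involves neither $\gamma$ nor $v$. Note also that $T$ is not assumed
to be order preserving, convex, or piecewise affine.

\subsection{Rate of convergence and inexact solves}

When $\gamma$ is not close to one, a good approximation is available long before
step $m+1$. In fact, the method obeys the same a priori estimate as the
iteration $x\mapsto\Pi(T(x))$.

\begin{thm}\label{thm:rate}
Suppose \ref{H1}. The iterates of \AS{} satisfy
\[
\|x^k-x^\star\|\le\frac{\gamma^{k-1}}{1-\gamma}\,\|x^2-x^1\|
\qquad\text{for all }k\ge1 .
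\]
\end{thm}

\begin{proof}
Take a trace of length $N>\max(k,m)$, so that $x^N=x^\star$, and let
$d_j\coloneqq\|\osc_jx\|$. By Lemma~\ref{lem:last}\,(i), \eqref{eq:diam}, and
\ref{H1}, we have $d_{j+1}\le\gamma d_j$ for $j<N$. Moreover,
$d_1\le\|x^2-x^1\|+d_2\le\|x^2-x^1\|+\gamma d_1$. The claim follows from
$\|x^k-x^N\|\le d_k\le\gamma^{k-1}d_1$.
\end{proof}

We next replace lines 2 and 3 by the requirement
\begin{equation}\label{eq:inexact}
x^k=\Pi^{s^k}(y^k)\qquad\text{and}\qquad\|y^k-T(x^k)\|\le\epsilon .
\end{equation}
This covers the usual practice of solving for the free components up to a
residual $\epsilon$ and then testing these components against the bounds.

\begin{thm}\label{thm:inexact}
Suppose \ref{H1}. If lines 2 and 3 of \AS{} are replaced by \eqref{eq:inexact},
then $\|x^k-x^\star\|\le2\epsilon/(1-\gamma)$ for all $k\ge m+1$.
\end{thm}

\begin{proof}
Fix $k\ge m+1$. Keep the first $k$ iterations, and continue from the policy
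$s^{k+1}$ with $m+1$ exact iterations. This gives a trace of length $N=k+m+1$ in
which each step is a round. By Theorem~\ref{thm:rounds}, $x^N=x^\star$. By
\eqref{eq:count}, some step $p\le m+1$ is not decisive. Since $p\le k$,
Lemma~\ref{lem:last}\,(ii) yields
\begin{equation}\label{eq:sandwich}
|x^k-x^\star|\le\osc_px\le\osc_py .
\end{equation}
By \eqref{eq:diam} and \eqref{eq:inexact},
$\|\osc_py\|\le\gamma\|\osc_px\|+2\epsilon$. Hence
$\|\osc_px\|\le2\epsilon/(1-\gamma)$.
\end{proof}

Earlier analyses of inexact active set methods, such as \cite{ch}, solve each
subproblem accurately enough to certify the update of the active sets.
Theorem~\ref{thm:inexact} needs no such test. The policies may keep changing
forever, but the iterates stay close to $x^\star$.

\subsection{Cyclic and random updates}

Call the index $i$ \emph{violated} at time $k$ if $s^k_i$ does not agree with
$y^k_i$. In both of the following rules, at most one entry of the policy changes
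at each step.

\begin{cor}\label{cor:random}
Suppose \ref{H1}, and let the initial policy be arbitrary.
\begin{enumerate}[label=(\roman*)]
\item If the indices are updated one at a time in a fixed cyclic order, then
$x^\star$ is reached after at most $mn$ steps.
\item If each step updates one index chosen uniformly at random among the
violated ones, then $x^\star$ is reached after at most $mn(1+\ln n)$ steps in
expectation.
\end{enumerate}
\end{cor}

\begin{proof}
In case (i), any $n$ consecutive steps form a round. In case (ii), divide the
steps into rounds, ending each round as soon as all indices have been served. An
index that is not violated keeps its entry and is served. (If none is violated,
then $x^k=x^\star$ and the step changes nothing.) Suppose that $r\ge1$ indices
have not yet been served in the current round. Either one of them is not
violated, or all $r$ are among the at most $n$ candidates. In both cases, the
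next step serves one of them with conditional probability at least $r/n$. The
expected length of a round is therefore at most
$\sum_{r=1}^nn/r\le n(1+\ln n)$. Now apply Theorem~\ref{thm:rounds}.
\end{proof}

\section{The double obstacle problem \eqref{eq:problem}}\label{sec:obstacle}

\subsection{Convergence for H-matrices}

From here on, $T$ is given by \eqref{eq:affine} unless stated otherwise. We use
the standard facts below, which can be found in \cite[Chapters 2 and 6]{bp}.

A real square matrix $M$ with nonpositive off-diagonal entries is a
\emph{nonsingular M-matrix} if $Mv>0$ for some $v>0$. Its diagonal is then
positive and $M^{-1}\ge0$. A matrix $Q\ge0$ has spectral radius $\rho(Q)<1$ if
and only if $Qv<v$ for some $v>0$. The \emph{comparison matrix}
$\langle A\rangle$ has diagonal entries $|a_{ii}|$ and off-diagonal entries
$-|a_{ij}|$. We call $A$ an \emph{H-matrix} if $\langle A\rangle$ is a
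nonsingular M-matrix. Every nonsingular M-matrix is an H-matrix, and so is every
strictly diagonally dominant matrix.

The matrix form of \ref{H1} is:
\begin{enumerate}[label=(H\arabic*),ref=(H\arabic*),start=2]
\item\label{H2} $\rho(|I-C^{-1}A|)<1$.
\end{enumerate}

\begin{thm}[Global convergence]\label{thm:main}
Suppose that one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item \ref{H2};
\item $A$ is an H-matrix with positive diagonal, and $c_i\ge a_{ii}$ for each
index $i$ at which both $\ell_i$ and $u_i$ are finite.
\end{enumerate}
Then \eqref{eq:problem} has a unique solution. From any initial sets, and
however ties are resolved, the PDAS method is well defined and finds this
solution with at most $m+1$ linear solves.
\end{thm}

\begin{proof}
Let $Q\coloneqq|I-C^{-1}A|$. In case (i), there are $v>0$ and $\gamma<1$ with
$Qv\le\gamma v$. Since $|T(x)-T(x')|\le Q|x-x'|$, \ref{H1} holds, and
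Proposition~\ref{prop:basic} and Theorem~\ref{thm:rounds} apply.

In case (ii), consider first an index $i$ with at most one finite bound. If $i$
is free, then $y^k_i=x^k_i$. Otherwise $x^k_i$ is the value of that bound, and
$y^k_i-x^k_i$ has the sign of $\lambda^k_i$. Thus the choices permitted in line
4 do not depend on $c_i$. Neither does line 2. We may therefore assume
$c_i\ge a_{ii}$ for all $i$, in which case
\begin{equation}\label{eq:Q}
Q=I-C^{-1}\langle A\rangle .
\end{equation}
If $v>0$ and $\langle A\rangle v>0$, then $Qv<v$. Hence \ref{H2} holds.
\end{proof}

For one obstacle, Theorem~\ref{thm:main} gives $n+1$ solves for every H-matrix
with positive diagonal and every $c>0$.

\begin{rem}
A common variant, known as block principal pivoting, has no parameter. It fixes
each free variable that violates a bound, and frees each fixed variable whose
multiplier has the wrong sign. There are finitely many policies, so for large
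$c$ we have $|\lambda_i|<c\,(u_i-\ell_i)$ for all policies and all $i$. For such
$c$, the variant is an instance of line 4. Theorem~\ref{thm:main}\,(ii) thus
covers it, without the safeguard of \cite{jp}.
\end{rem}

For inexact solves, the error bound can be given componentwise.

\begin{cor}
Let $A$ be an H-matrix with positive diagonal, $c_i\ge a_{ii}$ for all $i$, and
$\eta\ge0$ a vector. Suppose that each linear system is solved only to the
accuracy $|[b-Ax^k]_i|\le\eta_i$ at the free indices, and that $\lambda^k_i$ is
set to zero at these indices in \eqref{eq:rule}. Then
$|x^k-x^\star|\le2\langle A\rangle^{-1}\eta$ for all $k\ge m+1$.
\end{cor}

\begin{proof}
The vectors $y^k\coloneqq x^k+C^{-1}\lambda^k$ satisfy $x^k=\Pi^{s^k}(y^k)$ and
$|y^k-T(x^k)|\le C^{-1}\eta$. By \eqref{eq:sandwich} and \eqref{eq:Q}, the
vector $w\coloneqq\osc_px$ satisfies $|x^k-x^\star|\le w$ and
$w\le(I-C^{-1}\langle A\rangle)w+2C^{-1}\eta$. Hence
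$\langle A\rangle w\le2\eta$, and it remains to multiply by
$\langle A\rangle^{-1}\ge0$.
\end{proof}

\subsection{Sharpness}

The number of solves in Theorem~\ref{thm:main} cannot be lowered, even for
matrices of the simplest kind.

\begin{thm}\label{thm:sharp}
For every $n\ge1$ and $c>1$, there are a symmetric, tridiagonal, strictly
diagonally dominant M-matrix $A\in\R^{n\times n}$ with unit diagonal, vectors
$b,\ell,u\in\R^n$, and initial sets, such that the PDAS method with parameter
$c$ needs exactly $2n+1$ linear solves.
\end{thm}

The construction is deferred to Appendix~\ref{app:sharp}. We turn to the
restriction on $C$. Call $A$ \emph{bipartite} if there is
$\sigma\in\{-1,1\}^n$ such that $\sigma_i=-\sigma_j$ whenever $i\ne j$ and
$a_{ij}\ne0$. For such M-matrices, \ref{H2} is necessary as well as sufficient.

\begin{thm}\label{thm:cycle}
Let $A$ be an irreducible, bipartite, nonsingular M-matrix, and let
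$0<c_i\le a_{ii}$ for all $i$. If \ref{H2} fails, there are $b,\ell,u\in\R^n$
for which \AS{} can alternate forever between two policies without finding the
solution. If $\rho(|I-C^{-1}A|)>1$, this happens however ties are resolved.
\end{thm}

\begin{proof}
Let $P\coloneqq I-C^{-1}A$ and $\Sigma\coloneqq\diag(\sigma)$. The diagonal of
$P$ is nonpositive and its other entries are nonnegative, so
$P\Sigma=-\Sigma|P|$. By the Perron--Frobenius theorem, $|P|v=\rho v$ for some
$v>0$, where $\rho\coloneqq\rho(|P|)\ge1$. Take $b\coloneqq0$, $u\coloneqq v$,
and $\ell\coloneqq-v$, so that the solution is $0$. The policy $\pm\sigma$ gives
$x=\pm\Sigma v$ and $y=Px=\mp\rho\Sigma v$. Hence every entry of $\mp\sigma$
agrees with the corresponding entry of $y$. If $\rho>1$, no other policy has
this property.
\end{proof}

Lastly, the constant $1$ in \ref{H2} cannot be increased, even for one obstacle
and a P-matrix. The matrices in the next example are of the type used in
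\cite{morris,bgg}.

\begin{example}
Let $n=3$, $t>1$, and $[Ax]_i\coloneqq x_i+tx_{i-1}$, with indices taken modulo
$3$. All principal minors of $A$ are positive. Let $b_i=1$, $\ell_i=0$,
$u_i=\infty$, and $C=I$, so that $\rho(|I-C^{-1}A|)=t$. If only the bound of
index $1$ is active, then
\[
x=(0,\,1,\,1-t)\qquad\text{and}\qquad y=(1+t(t-1),\,1,\,1-t).
\]
At the next time, only the bound of index $3$ is active. By symmetry, the method
cycles with period three.
\end{example}

\section{Examples}\label{sec:examples}

\subsection{A membrane between two obstacles}\label{sec:laplace}

Let $A$ be the $(2d+1)$-point discretization of $-\Delta$ on $(0,1)^d$, with
Dirichlet boundary conditions and mesh size $h$, and let $C=cI$. The matrix $A$
is an irreducible, bipartite, nonsingular M-matrix. Write $A=aI-B$ with
$a\coloneqq2d/h^2$. Then $B\ge0$ has zero diagonal and $\rho(B)=a\cos\pi h$, so
\[
\rho(|I-A/c|)=\frac{|c-a|+a\cos\pi h}{c}.
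\]
Therefore \ref{H2} holds if and only if
\begin{equation}\label{eq:threshold}
c>\frac{2d}{h^2}\cos^2\frac{\pi h}{2}=\frac12\lambda_{\max}(A).
\end{equation}
When \eqref{eq:threshold} holds, Theorem~\ref{thm:main} gives at most $2n+1$
solves for all loads, obstacles, and initial sets. When it fails, we have $c<a$,
and Theorem~\ref{thm:cycle} gives a cycle. The data in that cycle are smooth:
the load is zero and the obstacles are $\pm\prod_{j=1}^d\sin\pi\xi_j$. In
particular, no fixed value of $c$ is safe on all meshes.

\subsection{The Allen--Cahn variational inequality}

Consider $\partial_t\phi=\Delta\phi+\varepsilon^{-2}\phi$ subject to
$|\phi|\le1$, with Neumann boundary conditions and no mass constraint. Let $A_h$
be the graph Laplacian of a uniform grid, divided by $h^2$. An implicit Euler
step of length $\tau<\varepsilon^2$ is problem \eqref{eq:problem} with
\[
A=\alpha I+A_h,\qquad\alpha\coloneqq\tau^{-1}-\varepsilon^{-2}>0 .
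\]
For $c\coloneqq\alpha+2d/h^2$, the matrix $I-A/c$ is nonnegative and its row
sums equal $\gamma=2d/(2d+\alpha h^2)$. Hence each timestep takes at most $2n+1$
solves, however far the interface moves. By Theorem~\ref{thm:rate}, the
iterates also converge geometrically with factor $\gamma$ in the maximum norm.
For this scheme, the local convergence established in \cite{bgss} for the
corresponding finite element discretization thus has a global counterpart.

\subsection{Stopping games}

Two players watch a Markov chain on $\{1,\dots,n\}$ with substochastic
transition matrix $P$. At state $i$, the maximizer may stop and receive
$\ell_i$, and the minimizer may stop and pay $u_i$. If neither stops, the
maximizer collects $r_i$ and the chain moves. The value of the game satisfies
$x=\Pi(r+Px)$, which is \eqref{eq:problem} with $A=I-P$ and $b=r$.

Suppose that from every state the chain can reach a state whose row sum in $P$
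is less than one. Then $A$ has positive diagonal and is weakly chained
diagonally dominant. That is, it is weakly diagonally dominant, and its graph
has a path from every row to a strictly dominant row. A matrix with these
properties and nonpositive off-diagonal entries is a nonsingular M-matrix (see
\cite{bh} and \cite[Theorem 3.5]{af}). Since $a_{ii}\le1$,
Theorem~\ref{thm:main} applies with $c=1$. Policy iteration in which both
players switch at once therefore ends after at most $2n+1$ policy evaluations.
For general turn-based stochastic games, simultaneous switching can cycle
\cite{condon}.

The players may also control the chain. For finite action sets, probability
vectors $(p^{\alpha\beta}_{ij})_j$, and a discount factor $\gamma<1$, the map
\[
[T(x)]_i\coloneqq\max_\alpha\min_\beta
\Bigl\{r^{\alpha\beta}_i+\gamma\sum_jp^{\alpha\beta}_{ij}x_j\Bigr\}
\]
satisfies \ref{H1} with $v=(1,\dots,1)$. By Theorem~\ref{thm:rounds}, the game
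with stopping is solved after at most $2n+1$ games with prescribed stopping
sets, uniformly in $\gamma$.

\subsection{Principal pivoting}

With $\ell=0$ and $u=\infty$, \eqref{eq:problem} is the standard linear
complementarity problem, and updating one violated index is a simple principal
pivot. For nonsingular M-matrices, every pivot rule takes a linear number of
steps \cite{ffgl}. This fails for H-matrices: the least-index rule takes
exponentially many steps on Murty's example \cite{murty}, whose matrix is
triangular with unit diagonal and hence an H-matrix. For P-matrices, the random
rule can take exponentially many steps in expectation \cite{morris}.
Corollary~\ref{cor:random} shows that on every H-matrix with positive diagonal,
the cyclic rule takes at most $n^2$ pivots and the random rule takes at most
$n^2(1+\ln n)$ in expectation.

\section{Concluding remarks}

For H-matrices with positive diagonal, and in particular for nonsingular
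M-matrices, the PDAS method needs no safeguard when a second obstacle is added.
It is enough to take $c$ at least as large as the diagonal of $A$. The worst
case is then one linear solve for each finite bound, plus one.

Our bound grows as a mesh is refined. Some growth is unavoidable, since it
occurs already with one obstacle \cite{rw,ph}. Two questions are left open here.
We have not treated singular M-matrices, for which line 2 may have no solution.
Also, Theorem~\ref{thm:sharp} requires $c$ to exceed the diagonal, and we do not
know whether $2n+1$ can be lowered for the particular choice $c_i=a_{ii}$.

\appendix

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

\begin{proof}
Let $S$ be the shift given by $[Sx]_i\coloneqq x_{i-1}$, with $x_0\coloneqq0$.
We first work with the bidiagonal matrix $A_0\coloneqq I-S$. For $1\le i\le n$,
put
\[
\sigma_i\coloneqq(-1)^i,\qquad w_i\coloneqq\Bigl(\frac{c-1}{3c}\Bigr)^i,\qquad
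u_i\coloneqq w_i,\qquad\ell_i\coloneqq-w_i,\qquad
b_i\coloneqq c\,\sigma_iw_i-\sigma_{i-1}w_{i-1},
\]
where $w_0\coloneqq0$ and $\sigma_0\coloneqq1$. Given a policy $s$, let $x$ and
$y$ be the vectors from lines 2 and 3, and let $z_i\coloneqq b_i+x_{i-1}$. Then
\[
y_i=(1-1/c)\,x_i+z_i/c,\qquad\text{and}\qquad
x_i=y_i=z_i\ \text{ if $i$ is free}.
\]
Call the index $i$ \emph{right} if $s_i=\sigma_i$ and \emph{wrong} if
$s_i=-\sigma_i$. The index $0$ is always regarded as right. We record two
transition rules.

\smallskip
(a) \emph{Let $i-1$ be right. If $i$ is wrong, it is free at the next time.
Otherwise it is right at the next time.} Indeed, $z_i=c\,\sigma_iw_i$. According
as $i$ is wrong, free, or right, the number $\sigma_iy_i$ equals $w_i/c$,
$cw_i$, or $(2-1/c)w_i$. The first of these lies strictly between $-w_i$ and
$w_i$, and the other two exceed $w_i$.

\smallskip
(b) \emph{Let $i-1$ be right and let $i<n$ be free. Then $i+1$ is wrong at the
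next time.} Indeed, $x_i=c\,\sigma_iw_i$, so that
\[
\sigma_iz_{i+1}=(c-1)w_i-cw_{i+1}=2cw_{i+1}.
\]
If $i+1$ is free, then $\sigma_iy_{i+1}=2cw_{i+1}$. Otherwise,
$\sigma_iy_{i+1}\ge-(1-1/c)w_{i+1}+2w_{i+1}$. In both cases
$\sigma_iy_{i+1}>w_{i+1}$, and $\sigma_i=-\sigma_{i+1}$.

\smallskip
Rules (a) and (b) follow from finitely many strict inequalities for the vectors
$y$ of the finitely many policies. These vectors depend continuously on the
matrix near $A_0$. The same inequalities, and hence both rules, therefore hold
for $A_t\coloneqq I-S-t^2S^\intercal$ if $t\in(0,1/2)$ is small enough. Fix such
a $t$.

Start from any policy in which the index $1$ is wrong. We claim that each index
$i$ is wrong at time $2i-1$, free at time $2i$, and right at all times from
$2i+1$ on. For $i=1$ this follows from (a). Suppose that it holds for
$1,\dots,i$, where $i<n$. At time $2i$, the index $i-1$ is right and $i$ is
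free, so $i+1$ is wrong at time $2i+1$ by (b). From that time on, $i$ is right.
By (a), the index $i+1$ is free at time $2i+2$ and right afterwards. This proves
the claim.

At time $2n$, the index $n$ is free and
$\sigma_nx^{2n}_n=\sigma_ny^{2n}_n>w_n$. Thus $x^{2n}$ lies outside the box and
is not the solution.

Finally, let $D\coloneqq\diag(t,t^2,\dots,t^n)$, and replace $(A_t,b,\ell,u)$ by
$(DA_tD^{-1},Db,D\ell,Du)$. This multiplies $x^k$ and $y^k$ by $D$ and leaves
the policies unchanged. The new matrix is $I-t(S+S^\intercal)$, a symmetric,
tridiagonal, strictly diagonally dominant M-matrix with unit diagonal. Since
$x^{2n}$ is not the solution, Proposition~\ref{prop:basic} shows that no earlier
iterate is. By Theorem~\ref{thm:main}, $x^{2n+1}$ is the solution.
\end{proof}

\end{document}
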